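\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Dipoles with three distinguished edges]{Dipoles with Three Distinguished Edges and the Du--Huang Conjecture in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
The free two-point functions of BMN operators in Yang-Mills theory are Fourier transforms of the limiting numbers of dipoles with distinguished edges in prescribed positions. Du and Huang conjectured that, for three distinguished edges, these transforms are non-negative in every genus. The conjecture concerns a four-dimensional lattice of mode numbers, and is known in genus one and two. This paper proves it, in every genus, outside finitely many affine planes in that lattice. The method is to deform a dipole by sliding one of its faces. This reduces the leading term of the transform to the average of a squared determinant, together with resonant terms which are evaluated explicitly and shown to be non-negative. The same method shows that the analogous statement for four or more distinguished edges is false in every positive genus.
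\end{abstract}

\maketitle

\section{Introduction}

A \textit{dipole} is a loopless map with two vertices, here in an orientable surface. It is encoded by a pair of full cycles, so counting dipoles by genus is a computation in the centre of the symmetric group algebra. Centrality is lost when some edges are distinguished and their spacings around both vertices are prescribed. For two edges this is the $(p,q,n)$-dipole problem of Constable \textit{et al.} \cite{C}. Visentin and Wieler \cite{VW} solved it in genus one and two, and Jackson and Sloss \cite{JS} used generalized characters to solve the case $q=n-1$ in every genus.

What the gauge theory requires is the Fourier transform of these numbers with respect to the spacings, in the limit of many edges. The present paper concerns the sign of this transform when three edges are distinguished.

\subsection{Dipoles with distinguished edges}

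Let $h\geq1$ and $\gamma=(1,2,\ldots,4h)$. Let $\mathcal D_h$ be the set of fixed-point-free involutions $\tau\in\mathfrak S_{4h}$ for which $\gamma\tau$ is a full cycle. These encode the genus $h$ dipoles in which every face has degree four. Almost every large dipole of genus $h$ arises from one of them by replacing each edge with a bundle of parallel edges.

A \textit{diagram} is an element $\tau\in\mathcal D_h$ together with directed \textit{segments} of positive lengths $\ell_1,\ldots,\ell_{4h}$, summing to $1$, which represent the bundles. Lay the segments around the circle $\T=\mathbb R/\mathbb Z$ in the cyclic order $\gamma$, and again in the cyclic order $\gamma\tau$. A point $P$ of a segment thereby receives two coordinates, $x(P)$ and $y(P)$. For a function $F$ of a diagram, put
\[
\langle F\rangle_h:=\frac1{4h}\sum_{\tau\in\mathcal D_h}\int F\,d\ell .
\]
Throughout, $d\ell$ is Lebesgue measure in all but one of the lengths, and $e(t):=\exp(2\pi\ii t)$.

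\begin{defn}[Amplitude]
A \emph{mode vector} is an integer vector whose entries sum to zero. For mode vectors $m,n\in\mathbb Z^k$, the \emph{amplitude} of genus $h$ is
\[
\Phi_h(m,n):=\langle X_1\cdots X_k\rangle_h,\qquad\text{where}\quad X_j:=\int e\big(n_jy(P)-m_jx(P)\big)\,dP .
\]
\end{defn}

The product does not depend on the origins chosen for $x$ and $y$. With $g$ denoting the string coupling, $g^{2h}\Phi_h(m,n)$ is the genus $h$ free two-point function of BMN operators with $k$ string modes (see \cite[Section 2]{H}).

\subsection{The non-negativity problem}

Du and Huang \cite{DH1,DH2} interpret the normalized sum of the amplitudes over all genera as the probability of a transition from the state $m$ to the state $n$. For $k=2$ the necessary non-negativity is clear, since $X_2=\overline{X_1}$. For $k=3$ the product $X_1X_2X_3$ need not even be real.

\begin{conj}[Du and Huang]\label{conj}
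For all $h\geq1$ and all mode vectors $m,n\in\mathbb Z^3$, $\Phi_h(m,n)\geq0$.
\end{conj}

Du and Huang proved this for $h=1$ by explicit evaluation, and found that it fails on the torus for $k\geq4$. Huang \cite{H} gave a computer-assisted proof for $h=2$ and tested finitely many modes in higher genus. He also showed that a stronger statement, for individual string diagrams, is false. He notes that the behaviour at generic large modes supports the conjecture, and we claim no novelty for the sign in that fully generic limit.

We prove that, for each $h$, the conjecture holds whenever two of the three vectors $m$, $n$ and $n-m$ have all their entries sufficiently large in absolute value (Theorem \ref{thm:main}). The third vector is arbitrary. In particular, the theorem covers small initial modes, small transfers $n-m$ between large modes, and all resonances $m_i\approx\pm n_j$ among large modes. Any counterexamples in genus $h$ are thereby confined to finitely many affine subspaces of codimension two. We do not settle the conjecture on those subspaces.

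\subsection{Organization of the paper}

Section \ref{sec:background} describes diagrams as directed graphs and gives two estimates for oscillatory integrals. Section \ref{sec:explicit} proves that three explicit functions have positive Fourier coefficients. Section \ref{sec:contracted} expresses the leading term of the amplitude by means of diagrams with one contracted segment. Section \ref{sec:applications} proves the main theorem and treats four or more modes.

\section{Background Definitions and Results}\label{sec:background}

The genus $h$ is fixed, and implied constants depend only on $h$ and $k$. We write
\[
d:=n-m,\qquad \theta_j:=2\pi d_j,\qquad \Theta:=\theta_1\cdots\theta_k,\qquad|\theta|^2:=\textstyle\sum_j\theta_j^2 .
\]
A sequence of vectors \textit{diverges} if every entry tends to infinity in absolute value.

\subsection{Diagrams as directed graphs}

For each pair $\{s,\tau s\}$, form a \textit{vertex} at which the segments $s$ and $\tau s$ end and the segments $\gamma s$ and $\gamma\tau s$ begin. These $2h$ vertices correspond to the faces of the dipole. The result is a directed graph with two Eulerian circuits, the \textit{$x$-circuit} $\gamma$ and the \textit{$y$-circuit} $\gamma\tau$. A \textit{passage} of a circuit is a pair of consecutive segments, and is named by its coordinate. At each vertex the two circuits pair the incoming and outgoing segments in opposite ways. There are no loops, since a loop would be closed under one of the circuits.

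Conversely, any directed graph with in-degrees and out-degrees two, equipped with two such circuits, comes from a diagram. (The number of vertices is even, because a product of two full cycles is an even permutation.) Once a point or a segment is marked, the factor $1/4h$ in $\langle\cdot\rangle_h$ cancels the choice of labelling, so each marked graph is counted once.

Reversing all segments preserves $\langle\cdot\rangle_h$ and negates $x$ and $y$. Exchanging the circuits also preserves $\langle\cdot\rangle_h$. Hence $\Phi_h$ is real and $\Phi_h(m,n)=\Phi_h(n,m)$.

The four segment ends at a vertex $v$ are its \textit{corners}. If the incoming corners are $(x,y)$ and $(x',y')$, then the outgoing corners are $(x,y')$ and $(x',y)$. Integrating along each segment gives
\begin{equation}\label{eq:M}
\ii\theta_jX_j=\sum_vM_{jv},\qquad M_{jv}:=\big(e(-m_jx)-e(-m_jx')\big)\big(e(n_jy)-e(n_jy')\big).
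\end{equation}
Reversal exchanges incoming and outgoing corners, so it sends $M_{jv}$ to $-\overline{M_{jv}}$.

\subsection{Common arcs}

A set of passages cuts a circuit into \textit{arcs}, regarded as sets of segments. A marked point subdivides its segment and provides a passage of both circuits. We use the following observation.
\begin{quote}
$(\ast)$ An $x$-arc between the two $x$-passages at a vertex never equals a $y$-arc between the two $y$-passages at that vertex.
\end{quote}
Indeed, each arc contains exactly two corners of the vertex. Those of the $x$-arc form a $y$-passage, and those of the $y$-arc do not.

A \textit{common arc} is an arc of both circuits that has the same first segment and the same last segment in each. It contains all four corners of any vertex through which it passes, since the circuits pair the corners differently. It is therefore a diagram of some genus $j\geq0$ cut open at a marked point, where genus zero means a single segment.

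By the Harer-Zagier formula \cite{HZ}, $|\mathcal D_j|=(4j-1)!!/(2j+1)$. The total measure of the common arcs of genus $j$ and length $a$ is thus
\begin{equation}\label{eq:s}
s_j(a):=|\mathcal D_j|\frac{a^{4j}}{(4j)!}=\frac{a^{4j}}{4^j(2j+1)!},\qquad\text{and}\quad \sum_{j\geq0}g^{2j}s_j(a)=\frac{\sinh(ga^2/2)}{ga^2/2}.
\end{equation}
If the first segment is constrained to have length zero, the measure is $s_j'(a)$.

\subsection{Two oscillation estimates}

On a simplex of lengths,
\begin{equation}\label{eq:parts}
\int\Big(\frac{\partial}{\partial\ell_s}-\frac{\partial}{\partial\ell_t}\Big)F\,d\ell=\int_{\ell_t=0}F\,d\ell-\int_{\ell_s=0}F\,d\ell .
\end{equation}

\subsubsection{Sliding a vertex}
Let $\partial_v$ be the vector field which lengthens both segments entering $v$, and shortens both segments leaving $v$, at unit rate. This is the isoperiodic deformation familiar from the theory of translation surfaces. It advances the four coordinates of $v$ at unit rate, and fixes those of all other vertices and marked points. Hence $\partial_vM_{jv}=\ii\theta_jM_{jv}$, and $\partial_vM_{jw}=0$ for $w\neq v$. Equation (\ref{eq:parts}) gives the following.

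\begin{lemma}\label{lem:slide}
If $\partial_vF=\ii\theta F$, then
\[
\ii\theta\int F\,d\ell=\sum_{s\text{ leaving }v}\ \int_{\ell_s=0}F\,d\ell-\sum_{s\text{ entering }v}\ \int_{\ell_s=0}F\,d\ell .
\]
In particular, $\int F\,d\ell=O(\sup|F|/|\theta|)$. The same holds on any facet $\ell_t=0$ such that $t$ is not incident with $v$.
\end{lemma}

\subsubsection{Mismatched arcs}
The next lemma applies to any fixed directed graph with two Eulerian circuits. It also holds with $x$ and $y$ exchanged.

\begin{lemma}\label{lem:osc}
Choose distinct $x$-passages $x_i$, and two or three distinct $y$-passages $y_j$. Let $\mu_i$ and $\kappa_j$ be integers with $\sum\mu_i=\sum\kappa_j=0$. Unless every resulting $y$-arc is a union of $x$-arcs,
\[
\int e\Big(\sum_j\kappa_jy_j-\sum_i\mu_ix_i\Big)\,d\ell=O\big(1/\min_j|\kappa_j|\big),
\]
uniformly in the $\mu_i$.
\end{lemma}
\begin{proof}
The integrand is $e(\sum_s(\eta_s-\xi_s)\ell_s)$, where $\xi$ is constant on $x$-arcs and $\eta$ is constant on $y$-arcs. Any two $y$-arcs are adjacent, so their values of $\eta$ differ by some $\pm\kappa_j$. Choose segments $s$ and $t$ in the same $x$-arc but in different $y$-arcs, and apply Equation (\ref{eq:parts}).
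\end{proof}

\section{Explicit formulae for diagrams composed of common arcs}\label{sec:explicit}

Define
\[
U_h(a,b):=\sum_{i+j=h}s_i(a)s_j(b),\qquad V_h:=(\partial_a+\partial_b)U_h,
\]
\[
T_h(a_1,a_2,a_3):=\sum_{i+j+l=h}s_i(a_1)s_j(a_2)s_l(a_3).
\]
For an integer $c$, let $\widehat U_h(c):=\int_0^1U_h(a,1-a)\cos(2\pi ca)\,da$, and define $\widehat V_h(c)$ likewise.

Three points $x_1,x_2,x_3$ cut $\T$ into three arcs. Let $a_j$ be the length of the arc opposite $x_j$. For a function $f(a_1,a_2,a_3)$ and a mode vector $d$, put $\widehat f(d):=\int_{\T^3}f\,e(d\cdot x)\,dx$. By the Riemann-Lebesgue lemma, $\widehat U_h$ and $\widehat T_h$ tend to zero when any of their arguments tends to infinity.

Let $u_1,u_2,u_3$ be independent uniform unit vectors in $\mathbb R^3$. We use the classical identity $\E\exp(u_1\cdot p)=\sinh|p|/|p|$. By Equation (\ref{eq:s}), the series $\sum_hg^{2h}T_h$ is the mean of $\exp(gW_1/2)$, where $W_1$ is the first coordinate of $W=\sum_ja_j^2u_j$. Since $W$ is rotation invariant, the same identity gives
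\begin{equation}\label{eq:power}
T_h=s_h(1)\,\E\,\big|a_1^2u_1+a_2^2u_2+a_3^2u_3\big|^{2h}.
\end{equation}

\begin{lemma}\label{lem:positive}
For $h\geq1$, all values of $\widehat U_h$, $\widehat V_h$ and $\widehat T_h$ are positive. For $h=0$ they are non-negative.
\end{lemma}
\begin{proof}
For $h=0$ the three functions are the constants $1$, $0$ and $1$. Suppose $h\geq1$.

Put $J=a+b$, $z=a-b$ and $t=(1+u_1\cdot u_2)/2\in[0,1]$. Then
\[
|a^2u_1+b^2u_2|^2=\tfrac14t(J^2+z^2)^2+(1-t)J^2z^2 .
\]
By Equation (\ref{eq:power}) with $a_3=0$, both $U_h$ and $V_h=2\partial_JU_h$ restrict on $J=1$ to non-constant polynomials in $(2a-1)^2$ with non-negative coefficients. Such a polynomial $f$ has positive mean and is convex. For $0\neq\theta\in2\pi\mathbb Z$, integration by parts gives
\[
\int_0^1f\cos\theta a\,da=\theta^{-2}\int_0^1f''(a)(1-\cos\theta a)\,da>0 .
\]

For $T_h$, fix the $u_j$ and let
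\[
f:=\Big|\sum_ja_j^2u_j\Big|^2=\sum_ja_j^4+2\sum_{i<j}C_{ij}a_i^2a_j^2,\qquad C_{ij}:=u_i\cdot u_j .
\]
The Fourier coefficients of $f^h$ are convolutions of those of $f$. By Equation (\ref{eq:power}), it therefore suffices to prove that $\widehat f(d)>0$. This is clear for $d=0$, and two cases remain.

\noindent\textbf{Case 1}: $\Theta\neq0$. Let $(z_1,z_2,z_3)=(0,-\ii\theta_3,\ii\theta_2)$. The two cyclic orders of $x_1,x_2,x_3$ give conjugate contributions, so $\widehat f(d)=2\re\int f\exp(z\cdot a)\,da$, the integral being over the simplex. We differentiate the formula
\[
\int\exp(z\cdot a)\,da=\sum_j\exp(z_j)R_j,\qquad R_j:=\prod_{l\neq j}(z_j-z_l)^{-1},
\]
four times, and then use $\exp(z_j)=1$. The terms in which all four derivatives fall on $R_j$ cancel, since $\sum_jR_j=0$ identically. Those in which an odd number fall on $R_j$ are imaginary. Hence the real parts of the integrals for $\sum_ja_j^4$ and for $a_1^2a_2^2$ are, respectively,
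\[
\sum_j(R_j+6\partial_{z_j}^2R_j)=\frac{6|\theta|^2}{\Theta^2},\qquad \partial_{z_2}^2R_1+\partial_{z_1}^2R_2=\frac{2\theta_1\theta_2}{\Theta^2}.
\]
It follows that
\[
\Theta^2\widehat f(d)=12|\theta|^2+8\sum_{i<j}C_{ij}\theta_i\theta_j=8|\theta|^2+4\Big|\sum_j\theta_ju_j\Big|^2>0 .
\]

\noindent\textbf{Case 2}: exactly one entry of $d$ vanishes, say $d_3$. Put $a=a_3$ and $b=1-a$. Integrating over $a_1$ first,
\begin{align*}
\tfrac12\widehat f(d)&=\int_0^1\Big(a^4b+\tfrac25b^5+\tfrac1{15}C_{12}b^5+\tfrac23(C_{13}+C_{23})a^2b^3\Big)\cos\theta_2a\,da\\
&=\frac{1+C_{12}/3}{\theta_2^2}+\frac{12-4C_{12}-8C_{13}-8C_{23}}{\theta_2^4}\ \geq\ \frac2{3\theta_2^2}-\frac8{\theta_2^4}.
\end{align*}
This is positive because $\theta_2^2\geq4\pi^2>12$.
\end{proof}

\section{Diagrams with a contracted segment}\label{sec:contracted}

In this section $k=3$.

\subsection{Reduction to the facets}

Let $\nu$ be the measure $\frac1{4h}\sum_\tau\sum_s\int_{\ell_s=0}d\ell$ on diagrams with a marked segment of length zero. Place that segment at $(0,0)$. Let $x_-,y_-$ be the other passages at its tail, and $x_+,y_+$ the other passages at its head. Put
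\begin{align*}
\mathcal X&:=(1-e(-m_1x_+))(1-e(-m_2x_-))(1-e(-m_3x_-)),\\
\mathcal Y&:=(1-e(n_1y_+))(1-e(n_2y_-))(1-e(n_3y_-)),
\end{align*}
and $q_1:=\re\int\mathcal X\mathcal Y\,d\nu$. Define $q_2$ and $q_3$ by permuting the indices.

\begin{lemma}\label{lem:facet}
If $\delta:=\min_j|d_j|>0$, then uniformly in $m$ and $n$,
\[
\Theta^2\Phi_h(m,n)=-2(q_1\theta_2\theta_3+q_2\theta_1\theta_3+q_3\theta_1\theta_2)+O(|\theta|^2/\delta).
\]
\end{lemma}
\begin{proof}
By Equation (\ref{eq:M}), $\ii^3\Theta\Phi_h=\big\langle\sum_{u,v,w}M_{1u}M_{2v}M_{3w}\big\rangle_h$. There are three kinds of term.

\noindent\textbf{Case 1}: $u=v=w$. Since $\sum m_j=0$, the product $\prod_j(e(-m_jx)-e(-m_jx'))$ is imaginary. So is the corresponding product in $y$, and hence $M_{1v}M_{2v}M_{3v}$ is real. Reversal therefore negates it, and these terms contribute zero in total.

\noindent\textbf{Case 2}: $u,v,w$ are distinct. Apply Lemma \ref{lem:slide} at $u$. On each resulting facet, at least one of $v$ and $w$ is not incident with the null segment, so the lemma applies again. These terms are $O(\delta^{-2})$.

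\noindent\textbf{Case 3}: exactly two vertices coincide, say $v=w\neq u$. Apply Lemma \ref{lem:slide} at $u$. On a facet whose null segment is not incident with $v$, apply it again at $v$, with eigenvalue $-\ii\theta_1$. Such facets contribute $O(\delta^{-2})$.

If the null segment runs from $v$ to $u$, the integrand is $\mathcal X\mathcal Y$, and these facets contribute $-(\ii\theta_1)^{-1}\int\mathcal X\mathcal Y\,d\nu$. By reversal, those on which it runs from $u$ to $v$ contribute $-(\ii\theta_1)^{-1}\int\overline{\mathcal X\mathcal Y}\,d\nu$.

Adding the contributions gives $\Theta\Phi_h=-2\sum_jq_j/\theta_j+O(\delta^{-2})$. The result follows, since $|\Theta|=O(\delta|\theta|^2)$.
\end{proof}

\subsection{The measure $\nu$}

Contracting the null segment produces a vertex with six corners:
\begin{equation}\label{eq:corners}
\begin{array}{llll}
\text{incoming:}&(0,y_-),&(x_-,0),&(x_+,y_+),\\
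\text{outgoing:}&(0,y_+),&(x_-,y_-),&(x_+,0).
\end{array}
\end{equation}
The pairings of these corners by the two circuits differ by a $3$-cycle, which permutes the $x$-passages as $0\to x_-\to x_+\to0$.

Conversely, take a graph with two Eulerian circuits, one such vertex, and $2h-2$ ordinary vertices. Select any of the three $x$-passages at the special vertex to be $0$. The labelling (\ref{eq:corners}) is then forced, and so is the resolution of that vertex into two ordinary ones. Thus $\nu$ counts each such graph, with a selected $x$-passage, once. In particular, \emph{$\nu$ is invariant under cyclic permutation of the three $x$-passages}.

\begin{lemma}\label{lem:det}
Write $m=(\xi_2-\xi_3,\xi_3-\xi_1,\xi_1-\xi_2)$ with integers $\xi_a$, and let $(t_1,t_2,t_3)=(0,x_-,x_+)$. Then
\[
\re\int\mathcal X\,d\nu=Q_h(m):=\frac16\int\big|\det\big(e(\xi_at_b)\big)_{a,b=1}^3\big|^2\,d\nu .
\]
This is symmetric in the entries of $m$. If none of them is zero, then $Q_h(m)\geq\frac12s_{h-1}(1)$.
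\end{lemma}
\begin{proof}
By cyclic invariance, $c_j:=\re\int e(m_j(t_a-t_b))\,d\nu$ does not depend on the pair $a\neq b$. Likewise $\re\int e(\sum_jm_jt_{\pi(j)})\,d\nu$ has one value $r$ for all even $\pi\in\mathfrak S_3$, and one value $r'$ for all odd $\pi$. Let $\nu_0$ be the total mass. The eight terms of $\mathcal X$ give
\[
\re\int\mathcal X\,d\nu=\nu_0-c_1-c_2-c_3+r+r' .
\]
The same expression results from integrating
\[
\tfrac16|\det|^2=\tfrac16\sum_{\rho,\pi\in\mathfrak S_3}\operatorname{sgn}(\rho)\,e\Big(\sum_a(\xi_a-\xi_{\rho(a)})t_{\pi(a)}\Big).
\]
Here the identity $\rho$ gives $\nu_0$, the transpositions give $-c_1,-c_2,-c_3$, and the $3$-cycles together give $r+r'$.

For the bound, take a diagram of genus $h-1$ (a bare circle if $h=1$) with an unordered triple of marked points. Identify the three points. Keep the $y$-circuit, and reconnect the $x$-circuit so that its three arcs occur in the opposite cyclic order. This injectively produces graphs of the kind counted by $\nu$. After an $x$-passage is selected, they have total mass $3s_{h-1}(1)/3!$, and their three $x$-arcs have lengths uniformly distributed on the simplex.

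The function $|\det|^2$ is unchanged by permuting, translating or negating the $t_b$. Its mean over these graphs is therefore its mean over $\T^3$. By orthogonality this is $6$, since the $\xi_a$ are distinct.
\end{proof}

We next describe the arcs between consecutive passages at the contracted vertex that belong to both circuits. The two end corners of such an arc cannot form a passage of either circuit, for that circuit would then close up. By (\ref{eq:corners}), there are three possibilities:
\[
\begin{array}{c|c|c}
\text{Event}&\text{Common arc}&\text{Relation in }\T\\\hline
A&(0,y_+)\to(x_-,0)&y_+=-x_-\\
B&(x_+,0)\to(0,y_-)&y_-=-x_+\\
C&(x_-,y_-)\to(x_+,y_+)&y_+-y_-=x_+-x_-
\end{array}
\]

\begin{lemma}\label{lem:events}
Let $\chi$ be the exponential with integer frequencies $c_0,c_-,c_+$, summing to zero, at the $x$-passages $0,x_-,x_+$. On each of $A$, $B$ and $C$, the integral of $\re\chi$ with respect to $\nu$ vanishes unless the frequencies at the two ends of the common arc are $c$ and $-c$, for some $c$. In that case it equals $\frac12\widehat U_{h-1}(c)$. On $A\cap B\cap C$, the integral is $\frac12\widehat T_{h-1}(c_0,c_-,c_+)$.
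\end{lemma}
\begin{proof}
The cyclic symmetry permutes the events, so consider $A$. When the common arc is deleted, both circuits pass from $(0,y_-)$ to $(x_-,y_-)$, and from $(x_+,y_+)$ to $(x_+,0)$. What remains is therefore an ordinary diagram with two marked points, and the deletion is reversible. Hence on $A$ the pair $(x_-,x_+)$ has density $U_{h-1}(x_-,1-x_-)$ on the triangle $0<x_-<x_+<1$.

Negating both coordinates preserves this expression and $\re\chi$, and maps the triangle onto its complement in $\T^2$. The required integral is thus half of the integral over $\T^2$, where the density does not depend on $x_+$. This proves the first assertion.

On $A\cap B\cap C$ the graph consists of three common arcs, so the density on the triangle is $T_{h-1}$. The same reflection applies.
\end{proof}

\section{Applications to the sign of the amplitude}\label{sec:applications}

\subsection{Large transfers}

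For $\pi\in\mathfrak S_3$, let $m+\pi n$ denote the mode vector with entries $m_i+n_{\pi(i)}$.

\begin{thm}\label{thm:large}
Suppose that $n$ and $d$ diverge, and that $m$ varies arbitrarily among mode vectors with no zero entry. Then
\begin{align*}
\Theta^2\Phi_h(m,n)={}&\Big(Q_h(m)+\frac12\sum_{\pi\text{ a $3$-cycle}}\widehat T_{h-1}(m+\pi n)+o(1)\Big)|\theta|^2\\
&+\sum_{i<j}\Big(\widehat U_{h-1}(m_i+n_j)+\widehat U_{h-1}(m_j+n_i)+\widehat T_{h-1}\big(m+(i\,j)n\big)\Big)(\theta_i+\theta_j)^2 .
\end{align*}
\end{thm}
\begin{proof}
We evaluate $q_1$ by expanding $\mathcal Y$. Its constant term contributes $Q_h(m)$, by Lemma \ref{lem:det}.

To each other term apply Lemma \ref{lem:osc}, cutting the $x$-circuit at all three passages. A term involving two $y$-passages has a $y$-arc avoiding the third. This arc contains just two corners of the contracted vertex, so if it is a union of $x$-arcs then it is a common arc. Up to $o(1)$, the integral may therefore be restricted to the corresponding event $A$, $B$ or $C$. A term involving three $y$-passages may likewise be restricted to $A\cap B\cap C$.

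We then eliminate $y$ by the relations in the table and use Lemma \ref{lem:events}. Any Fourier coefficient with an argument $\pm n_j$ or $\pm d_1$ is $o(1)$. The seven non-constant terms of $\mathcal Y$ contribute as follows, where the subscript $h-1$ is omitted.
\begin{enumerate}
\item On $A$, the term $-e(n_1y_+)$ becomes $-e(-n_1x_-)$. Only the part of $\mathcal X$ free of $x_+$ contributes, namely $(1-e(-m_2x_-))(1-e(-m_3x_-))$. The result is $\frac12\widehat U(m_2+n_1)+\frac12\widehat U(m_3+n_1)+o(1)$.
\item The terms $-e(n_2y_-)-e(n_3y_-)+e(-n_1y_-)$ are integrated over $B$. Only the part $1-e(-m_1x_+)$ of $\mathcal X$ contributes. The result is $\frac12\widehat U(m_1+n_2)+\frac12\widehat U(m_1+n_3)+o(1)$.
\item The term $-e(n_1(y_+-y_-))$ is integrated over $C$. Only the part $1-e(-m_1(x_+-x_-))$ of $\mathcal X$ contributes. The frequencies are $n_1$ and $d_1$, so the result is $o(1)$.
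\item On $A\cap B\cap C$, the terms $e(n_1y_++n_jy_-)$, for $j=2,3$, become $e(-n_1x_--n_jx_+)$. Up to $o(1)$, only the terms $e(-m_1x_+-m_ix_-)$ of $\mathcal X$, for $i=2,3$, contribute. The pair $(i,j)$ gives $\frac12\widehat T(m+\pi n)$, where $\pi(1)=j$ and $\pi(i)=1$.
\end{enumerate}
The same calculation applies to each index $i$, so
\[
q_i=Q_h(m)+\frac12\sum_{j\neq i}\big(\widehat U(m_i+n_j)+\widehat U(m_j+n_i)\big)+\frac12\sum_{\pi:\,\pi(i)\neq i}\widehat T(m+\pi n)+o(1).
\]
Substitute this into Lemma \ref{lem:facet} and use $\theta_1+\theta_2+\theta_3=0$. A summand common to all three $q_i$ is multiplied by $|\theta|^2$. A summand common to $q_i$ and $q_j$ alone is multiplied by $2(\theta_i+\theta_j)^2$.
\end{proof}

For $h=1$ we have $Q_1(m)=\frac12$, and the non-resonant term is $\sum_jd_j^2/(32\pi^4\prod_jd_j^2)$. This agrees with the generic torus amplitude of \cite{DH1}.

\subsection{Bounded transfers}

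\begin{thm}\label{thm:small}
Suppose that $m$ and $n$ diverge.
\begin{enumerate}
\item If $d$ is fixed, then $\Phi_h(m,n)\to\widehat T_h(d)$.
\item If $d_3$ is fixed and $|d_1|\to\infty$, then $-\theta_1\theta_2\,\Phi_h(m,n)\to\widehat V_h(d_3)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Regard the three points of integration as marked points. By Lemma \ref{lem:osc}, only graphs in which the three $y$-arcs equal the three $x$-arcs contribute to the limit. These are then common arcs, so $y-x$ has the same value at all three points, and the integrand is $e(d\cdot x)$. For given $x$-coordinates of the points, such graphs have total measure $T_h$.

(2) By Equation (\ref{eq:M}), $-\theta_1\theta_2\Phi_h=\big\langle\sum_{u,v}M_{1u}M_{2v}X_3\big\rangle_h$. Regard the point $P$ in $X_3$ as marked. The terms with $u\neq v$ tend to zero, by Lemma \ref{lem:slide} at $u$.

For $u=v$, expand $M_{1v}M_{2v}$ as a signed sum over pairs of corners. Cut each circuit at $P$ and at the passages used by the pair. By Lemma \ref{lem:osc}, applied in both directions, a term tends to zero unless the $x$-arcs and the $y$-arcs coincide. By $(\ast)$ there cannot be three of each. Thus there are two of each, the two corners are equal, and the sign of the term is positive.

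Suppose this corner is the incoming corner $(x,y)$. The arcs from $P$ to it coincide. The only outgoing corner of $v$ that the $x$-arc could contain is $(x',y)$, and for the $y$-arc it is $(x,y')$. Hence neither arc passes through $v$, and they form a common arc, of length $a$ say. Its complement is a common arc whose first segment has length zero, and the integrand is $e(-d_3a)$.

By reversal, the outgoing corners give the conjugate contribution. The limit is therefore
\[
2\int_0^1\sum_{i+j=h}s_i(a)s_j'(1-a)\cos(2\pi d_3a)\,da=\widehat V_h(d_3).\qedhere
\]
\end{proof}

\subsection{Three modes}

Call a vector \textit{$K$-large} if all its entries exceed $K$ in absolute value.

\begin{thm}\label{thm:main}
For every $h\geq1$ there is an integer $K_h$ with the following property. If $m,n\in\mathbb Z^3$ are mode vectors, and at least two of $m$, $n$ and $n-m$ are $K_h$-large, then $\Phi_h(m,n)\geq0$. The inequality is strict if neither $m$ nor $n$ has a zero entry.
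\end{thm}
\begin{proof}
Suppose first that $m_jn_j=0$ for some $j$. Both $x$ and $y$ carry $dP$ to Lebesgue measure on $\T$, so $X_j=0$ unless $m_j=n_j=0$. In that case $X_j=1$, and the other two factors are conjugate. Hence $\Phi_h\geq0$.

If the theorem fails, there is therefore a sequence of pairs with no zero entries along which $\Phi_h\leq0$ and two of the three vectors diverge. Since $\Phi_h$ is symmetric, we may assume that $n$ diverges. Pass to a subsequence on which each $d_j$ is constant or tends to infinity in absolute value.

\noindent\textbf{Case 1}: $d$ diverges. By Theorem \ref{thm:large} and Lemmas \ref{lem:positive} and \ref{lem:det},
\[
\Theta^2\Phi_h\geq\big(\tfrac12s_{h-1}(1)+o(1)\big)|\theta|^2 .
\]

\noindent\textbf{Case 2}: $d$ does not diverge. Then $m$ diverges. Since $\sum d_j=0$, either one or all three entries of $d$ are constant. Theorem \ref{thm:small} applies after permuting the indices, and its limits are positive by Lemma \ref{lem:positive}. In its second part, $-\theta_1\theta_2$ is eventually positive.

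In both cases $\Phi_h$ is eventually positive, which is a contradiction.
\end{proof}

\begin{cor}\label{cor}
Fix $h$, and let $L=2K_h+1$.
\begin{enumerate}
\item The pairs with $\Phi_h(m,n)<0$ lie on at most $27L^2$ affine planes in the four-dimensional space of pairs of mode vectors.
\item For every $m$, the states $n$ with $\Phi_h(m,n)<0$ lie on at most $6L$ lines.
\item If $m$ is $2K_h$-large, there are at most $6L^2$ such states.
\end{enumerate}
\end{cor}
\begin{proof}
If $\Phi_h(m,n)<0$, then two of $m$, $n$ and $d$ each have an entry in $[-K_h,K_h]$. Fixing these entries imposes two independent linear conditions, which proves (1). At least one of the two vectors is $n$ or $d$, which proves (2). In (3), both $|n_j|\leq K_h$ and $|d_i|\leq K_h$ for some $i$ and $j$. Necessarily $i\neq j$, and these two values determine $n$.
\end{proof}

\subsection{Four or more modes}

\begin{thm}\label{thm:four}
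For every $k\geq4$ and every $h\geq1$, the amplitude $\Phi_h$ takes negative values.
\end{thm}
\begin{proof}
Appending a zero to both $m$ and $n$ leaves $\Phi_h$ unchanged, so let $k=4$. Take $m=(1,-1,1,-1)$ and $n=(N,N,N,-3N)$, with $N\to\infty$. Then
\[
\Theta\Phi_h=\Big\langle\sum_{v_1,\ldots,v_4}M_{1v_1}\cdots M_{4v_4}\Big\rangle_h .
\]
Every sum of a non-empty proper subfamily of the $d_j$ tends to infinity in absolute value. By Lemma \ref{lem:slide}, only the terms with all $v_j$ equal contribute to the limit. By Lemma \ref{lem:osc} and $(\ast)$, all four factors must also use the same $y$-passage. Hence
\[
\Theta\Phi_h\longrightarrow2\Big\langle\sum_v|e(x)-e(x')|^4\Big\rangle_h>0 .
\]
Since $\Theta<0$ for large $N$, the amplitude is eventually negative.
\end{proof}

\section{Concluding Comments}

Theorem \ref{thm:main} falls short of Conjecture \ref{conj} on the planes of Corollary \ref{cor}, and we have not computed $K_h$. Away from those planes, the non-central problem is controlled by the cyclic symmetry of a contracted vertex and by the central series (\ref{eq:s}). On them, more information is needed. For example, when $m_3$ and $n_3$ are both bounded, the leading term depends on the joint distribution of the two spacings between a corner and a marked point. Finding the sign of its Fourier coefficients is the natural next step.

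\end{document}
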